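\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\beq}{\begin{equation}} \nc{\eeq}{\end{equation}}
\nc{\C}{\mathbb{C}} \nc{\R}{\mathbb{R}} \nc{\K}{\mathbb{K}} \nc{\Sp}{\mathbb{S}^2}
\nc{\Om}{\Omega} \nc{\si}{\sigma} \nc{\io}{\iota} \nc{\ol}{\overline} \nc{\ch}{\check}
\nc{\ord}{\operatorname{ord}} \nc{\dv}{\operatorname{div}} \nc{\gr}{\operatorname{gr}}
\nc{\cU}{{\cal U}} \nc{\cL}{{\cal L}}
\nc{\pf}{\noindent{\bf Proof:} } \nc{\fin}{\hfill$\Box$\medskip}
\newtheorem{nTh}{Theorem} \newtheorem{nth}{Proposition}
\newtheorem{nlem}{Lemma} \newtheorem{ndef}{Definition}

\title{\bf Superintegrable Zoll metrics:\\ a classification with no symmetry assumed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valent constructed Zoll metrics of revolution on $\Sp$ which are superintegrable (SI), with one linear integral and two integrals of arbitrary odd degree. We study SI metrics on closed surfaces without assuming a Killing vector and without bounding the degrees. If the integrals separate the geodesics, real or complex, we prove that their Poisson algebra is always the one found by Valent. If they separate the complex geodesics, we classify the metrics: in the twistor description, all of them are obtained from the round sphere by finitely many explicit polynomial moves, of three kinds. The hypothesis of the classification cannot be dropped. We construct SI metrics whose integrals separate the real geodesics but take the same values on $5,9,13,\ldots$ complex ones.
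\end{abstract}

\section{Introduction}
Our starting point is the family of metrics
\[
g=A^2d\theta^2+\sin^2\theta\,d\phi^2,\qquad
A=1+\cos\theta\sum_{k=1}^{2n}\frac{e_k}{\sqrt{1-m_k\sin^2\theta}},\qquad e_k=\pm1,
\]
found by Valent \cite{Va}. For suitable parameters they are Zoll metrics on $\Sp$. They have three integrals $Z=P_\phi$, $S_1$, $S_2$ of odd degree in the momenta, which on the level $H=1$ satisfy
\beq\label{alg}
S_1^2+S_2^2=P(Z),\quad \{Z,S_1\}=S_2,\quad \{Z,S_2\}=-S_1,\quad \{S_1,S_2\}=-\tfrac12P'(Z),
\eeq
with $P(Z)=(1-Z^2)\prod_k(1-m_kZ^2)$.

This family continues the work of Koenigs \cite{Ko} on quadratic integrals, and that of Matveev and Shevchishin \cite{MS} on one linear and one cubic integral. The cubic case was solved in \cite{VDS} and recently completed in \cite{DMPS}. The question behind these papers is to find all the SI metrics on closed surfaces. With two quadratic integrals the curvature is constant \cite{Ki}. In higher degree the known classifications assume a Killing vector, and even then the problem is listed as open from degree four on \cite[Problem 49]{BKM}.

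Without a Killing vector there is no ordinary differential equation to solve. We use instead the twistor correspondence of LeBrun and Mason \cite{LM1,LM2}, which turns the integrals into polynomials on an affine quadric. (Integrals holomorphic along the fibres also play a central part in \cite{BP}.) The problem then belongs to the theory of affine surfaces, from which we borrow three ideas:
\begin{itemize}
\item the minimal model program for open surfaces \cite{Mi,KMc};
\item intersection numbers of valuations at infinity \cite{FJ,Xi};
\item non-proper \'etale maps built from multiple fibres \cite{DP}.
\end{itemize}

The results are stated in Section 2. Section 3 translates integrals into polynomials. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. Section 6 contains the examples which prove Theorem 3, and Section 7 lists what is left open. Some intersection formulae are gathered in Appendix A.

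\section{The results}
Let $g$ be a smooth metric on a closed connected surface $M$, and put $H=g^{ij}p_ip_j$ and $SM=\{H=1\}$. An {\em integral} is a smooth function on $T^*M$, polynomial in the momenta, which commutes with $H$. We denote by $R$ the algebra of complex integrals restricted to $SM$. Parity refers to the involution $\io:p\mapsto-p$. The metric is SI if there are two real homogeneous integrals with $dH\wedge df_1\wedge df_2\not\equiv0$.

By Proposition \ref{zoll} below, a SI metric is either a Zoll metric on $\Sp$ or a metric of constant curvature on $\R P^2$. So we take $M=\Sp$, oriented. The integrals extend to the set of complex unit covectors
\[
\cU=\{\cosh\tau\;p+i\sinh\tau\;p^\perp:\ p\in SM,\ \tau\geq0\},
\]
whose points with $\tau>0$ we call {\em complex geodesics}. We consider two conditions.
\begin{itemize}
\item[(R)] The odd integrals have no common zero on $SM$. This holds whenever the integrals separate the oriented geodesics.
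\item[(C)] The integrals separate the points of a dense open subset of $\cU$.
\end{itemize}

\begin{nTh}
Let $g$ be a SI metric on $\Sp$ satisfying (R) or (C). Then $R$ is generated by three real odd integrals $Z,S_1,S_2$ which obey (\ref{alg}) for some real even polynomial $P$, and they satisfy no other relation.
\end{nTh}

To describe the metrics themselves we need the affine quadric
\beq
X=\{(u,v,z)\in\C^3:\ uv=1-z^2\},\qquad \Om=i\,\frac{dz\wedge du}{u},
\eeq
with the involution $\io=-{\rm Id}$ and the bracket defined by $df\wedge dh=\{f,h\}\,\Om$. A Zoll metric is determined, up to isometry and scale, by its {\em twistor surface}, an $\io$-invariant sphere $N\subset X$ (Section 3.2). The round metric corresponds to $N_0=\{v=\ol u,\ z\in\R\}$.

\begin{ndef}
A {\em triple} consists of three non-zero odd polynomials $(U,V,W)$ on $X$ such that
\beq\label{triple}
UV=P(W),\qquad \{W,U\}=-iU
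\eeq
for some non-constant even polynomial $P$. The following {\em moves} take triples to triples:
\[
\begin{array}{lll}
\mbox{shear:} & (U,\ P(W+cU^r)/U,\ W+cU^r), & c\in\C,\ r\geq1\mbox{ odd};\\[1mm]
\mbox{flip:} & (V,\ U,\ -W); & \\[1mm]
\mbox{multiplication:} & (U,\ q(W)\,V,\ W), & q\neq0\mbox{ an even polynomial}.
\end{array}
\]
\end{ndef}

\begin{nTh}
A metric on $\Sp$ is SI and satisfies (C) if and only if it is Zoll and its twistor surface is contained in
\beq\label{real}
\{V=\ol U,\ W\in\R\}
\eeq
for a triple $(U,V,W)$, with $P$ real, obtained from $(u,v,z)$ by finitely many moves. The triple can be chosen so that it generates $R$.
\end{nTh}

If no shear is used, then $W=\pm z$ is a linear integral and the metric is of revolution. The last theorem shows that the first two are sharp.

\begin{nTh}
(a) Let $P(Z)=(1-Z^2)P_1(Z)$, with $P_1$ real, even and positive on $[-1,1]$. There is a SI metric satisfying (R) and (C) whose algebra $R$ is exactly (\ref{alg}).

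(b) For every odd $r\geq3$ there is a SI metric whose integrals separate the oriented geodesics, while a generic complex geodesic shares the values of all the integrals with exactly $2r-2$ others.
\end{nTh}

\section{Integrals as polynomials on the quadric}
Let $\omega=dp_i\wedge dx^i$, and use the convention $\{p,x\}=1$. Any two integrals satisfy $dH\wedge df\wedge dh=\{f,h\}\,dH\wedge\omega$. This identity is polynomial in $p$, so that
\beq\label{br}
df\wedge dh=\{f,h\}\,\omega\qquad\mbox{on }\cU\supset SM.
\eeq

\subsection{Closed geodesics}
The following fact is commonly used \cite{MS,BKM}. We include a proof for smooth metrics.

\begin{nth}\label{zoll}
The geodesic flow of a SI metric on a closed surface is periodic. Hence the metric is Zoll on $\Sp$, or has constant curvature on $\R P^2$.
\end{nth}

\pf By (\ref{br}) the integral $J=\{f_1,f_2\}$ is not zero. It cannot vanish over an open subset of $M$. Indeed, the geodesics from any point $x$ which meet this subset fill an open part of the circle $S_xM$, so $J$ would vanish on every $S_xM$. Thus $O=\{J\neq0\}\subset SM$ is open and dense, and for $x$ in a dense open set $M'$ it contains all but finitely many points of $S_xM$.

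On $O$ the map $(f_1,f_2)$ is a submersion whose fibres are unions of orbits, and $J$ is constant along each orbit. So these orbits are closed and form locally a circle bundle. By the first variation formula, their minimal period $T$ is locally constant on $O$.

Let $x\in M'$ and let $p$ be an end point of an arc of $S_xM\cap O$. The orbit of $p$ is closed, with minimal period $T_0$ and Poincar\'e map $\Pi$, and $T=nT_0$ on the arc. Since $\Pi^n$ is the identity on an open set accumulating at $p$, the order $q$ of $d_p\Pi$ divides $n$. In coordinates centred at $p$, the map $\varphi=\sum_{j<n/q}\Pi^{qj}$ is a local diffeomorphism, and $\varphi\circ\Pi^q=\varphi$ at the fixed points of $\Pi^n$. Hence $n=q$. So $T$ takes the same value on both sides of $p$, and it defines a locally constant function on $M'$.

Any $x\in M'$ is joined to any open subset of $M$ by an orbit lying in $O$. Therefore $T$ is constant, and the flow is periodic. The last assertion follows from \cite[Theorem 7.37]{Be}, \cite{GG} and \cite{Pr}. \fin

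\subsection{The twistor surface}
LeBrun and Mason work in $\C P^2$ with a fixed conic. The complement of the conic is $X/\io$. Lifted to $X$, their results \cite{LM1,LM2} read as follows.
\begin{itemize}
\item[(LM1)] A Zoll metric on $\Sp$ determines a continuous proper map $\Psi:\cU\to X$ which commutes with $\io$ and satisfies $|\Psi|\asymp e^\tau$. It induces an embedding of the space of oriented geodesics onto a totally real sphere $N$, on which $\Om$ is real. It maps $\cU\setminus SM$ diffeomorphically onto $X\setminus N$. A function on $X\setminus N$ is holomorphic iff its pull-back is holomorphic along the fibres of $\cU\to M$ and is annihilated by the complexified geodesic vector field.
\item[(LM2)] Every smooth $\io$-invariant sphere in $X$ on which $\Om$ is real, and which is $C^1$-close to $N_0$ (more generally, ``docile''), is the twistor surface of a Zoll metric.
\end{itemize}
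Being totally real, $N$ is Zariski dense in $X$.

\begin{nth}\label{poly}
The map $\Psi$ identifies $R$ with the algebra of those $f\in\C[X]$ for which $\ol f|_N$ is the restriction of a polynomial $\si f\in\C[X]$. If $g$ is SI, the bracket of $R$ is a non-zero real multiple of the bracket of $X$, and (C) means that $R$ has field of fractions $\C(X)$.
\end{nth}

\pf An integral descends to a continuous function on $X$, holomorphic off $N$ and of polynomial growth. As $N$ has real codimension two, this function is holomorphic everywhere, hence a polynomial. The conjugate of an integral is an integral, which gives one inclusion.

Conversely, let $f$ be a polynomial which is real on $N$. On each fibre of $\cU$, a punctured disc, $f\circ\Psi$ is holomorphic, real on the boundary, and has a pole of order at most $\deg f$. By reflection it is a trigonometric polynomial on $S_xM$. Its coefficients are smooth in $x$, being Cauchy integrals over $\tau=1$. After multiplying its Fourier components by powers of $H$, we see that its even and odd parts are homogeneous integrals. For a general $f$, apply this to $f+\si f$ and $i(f-\si f)$.

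If $\{f,h\}\neq0$, then by (\ref{br}) the rational form $df\wedge dh/\{f,h\}$ on $X$ coincides with $\omega$ off $N$. Now $\omega$ vanishes nowhere on $\cU\setminus SM$, and the compact set $N$ contains no algebraic curve. So this form has neither zeros nor poles, and equals $c\,\Om$ for a constant $c$. This constant is real, because both forms are real on $N$.

Finally, (C) says that the integrals separate generic points of $X$, that is, they generate $\C(X)$. \fin

From now on $g$ is SI, and $R$ carries the bracket of $X$. This only rescales $Z$ in (\ref{alg}).

\section{The Poisson algebra}
Let $\K$ be the field of fractions of $R$. It has transcendence degree two, so $\C(X)/\K$ is finite. The antilinear involution $\si$ and the involution $\io$ generate a group $G$ acting on $R$ and on $\K$. The form $\Om=df\wedge dh/\{f,h\}$ is defined over $\K$. For a divisorial valuation $L$ of $\K$ we put
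\[a(L)=1+\ord_L\Om .\]
If $L$ is induced by a divisor $\Gamma$ over $X$, with ramification index $e$, then
\beq\label{ram}
1+\ord_\Gamma\Om=e\,a(L).
\eeq
The form $\Om$ has a double pole along the conic $Q$ at infinity of $X$. So $Q$ induces a valuation $E$ with $a(E)=-1$, and every non-constant element of $R$ has a pole along $E$.

\subsection{The surface of the integrals}
\begin{nth}\label{Y}
The algebra $R$ is finitely generated. The surface $Y={\rm Spec}\,R$ is normal with du Val singularities, and $\Om$ has neither zeros nor poles on it. Each prime divisor of $Y$, or its conjugate, is dominated by a curve of $X$.
\end{nth}

\pf Let $\cal V$ be the set of valuations of $\K$ induced by the curves of $X$, together with their conjugates. By Proposition \ref{poly}, $R$ consists of the elements of $\K$ which are regular along all members of $\cal V$. Up to finitely many elements, $\cal V$ is the set of prime divisors of any projective model of $\K$. After some blow-ups, $R$ is therefore the ring of regular functions on an open subset of a smooth projective surface. Such a ring is normal, and it is finitely generated by Zariski's theorem \cite{Za}.

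A family of valuations defining a Krull ring contains the essential ones, so all prime divisors of $Y$ belong to $\cal V$. By (\ref{ram}) we have $a=1$ on $\cal V$. Hence $\Om$ trivializes the canonical sheaf of $Y$.

Let $\ol Y$ be a projective completion, smooth along its boundary. A section of its canonical sheaf has the form $f\Om$ with $f\in R$, and is regular along $E$. Since $\ord_E(f\Om)\leq-2$ for $f\neq0$, there is no such section, and $H^2(\ol Y,{\cal O})=0$ by duality. A resolution $\pi$ of $\ol Y$ is unirational, so it has $H^1({\cal O})=0$. The Leray sequence now gives $R^1\pi_*{\cal O}=0$. The singularities are rational and Gorenstein, hence du Val. \fin

Let $F:X\to Y$ be the map given by $R\subset\C[X]$. The involution $\si$ is a real structure on $Y$, and $F(N)\subset Y(\R)$. The compactness of $N$ will be used through the next lemma.

\begin{nlem}\label{bdd}
The set $\Sigma=F(N)\cap Y_{\rm reg}$ is bounded and Zariski dense, and it is a union of connected components of $Y_{\rm reg}(\R)$.
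\end{nlem}

\pf Since $F$ preserves $\Om$, it is \'etale over $Y_{\rm reg}$. Thus $N\cap F^{-1}(Y_{\rm reg})\to Y_{\rm reg}(\R)$ is a proper local diffeomorphism. \fin

\subsection{A completion with irreducible boundary}
For a completion $\ol Y$ with reduced boundary $D=\sum D_i$, we take $K=\dv\Om$, so that $K+D=\sum a(D_i)D_i$. Since $Y$ is affine, $D$ is connected and supports a divisor of positive square. We use the minimal model program for surfaces as in \cite{KM}.

\begin{nlem}\label{neg}
If $\ol Y$ is $\mathbb Q$-factorial and $(\ol Y,D)$ is log canonical, then $(K+D)\cdot D_i<0$ for some $i$.
\end{nlem}

\pf Suppose first that $\ol Y$ is smooth along $D$, that $D$ has normal crossings, and that $E$ is one of the $D_i$. Let $C$ be a general plane section of the projective quadric, and let $h\subset\ol Y$ be its image. Then $h^2>0$, because $C^2>0$, and $h$ meets $D$ only at general points of $E$. By the Hodge index theorem the other components of $D$ span a negative definite lattice.

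Hence there is an effective divisor $B=E+\sum_{D_i\neq E}c_iD_i$ orthogonal to all $D_i\neq E$. We have $B\cdot E>0$, since otherwise $D$ would be negative semi-definite. So $B\cdot(K+D)=a(E)\,B\cdot E<0$.

In general, dominate $\ol Y$ by such a model $\pi:\ol Y'\to\ol Y$. Then $K'+D'=\pi^*(K+D)+\sum e_jE_j$ with $e_j\geq0$, and $B\cdot E_j\geq0$. Therefore $\pi_*B\cdot(K+D)<0$. \fin

\begin{nth}\label{plt}
There is a $G$-equivariant completion such that $D$ is irreducible, $(\ol Y,D)$ is purely log terminal (plt), and $(K+D)\cdot D<0$.
\end{nth}

\pf Start from an equivariant completion with normal crossings. By adjunction, a component with $(K+D)\cdot D_i<0$ meets the rest of $D$ in at most one point. If two components of its $G$-orbit meet, they make up the whole of $D$, and the orbit is not negative definite. So a negative definite orbit of such components consists of disjoint curves. We contract it, and the pair remains divisorially log terminal.

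When no such orbit is left, Lemma \ref{neg} gives a component $D_0$ with $(K+D)\cdot D_0<0$ whose orbit is not negative definite. If $D=D_0$ we are done. If $D$ consists of two curves exchanged by $G$, we blow up their common point, which makes them disjoint. If they are now negative, we contract them and are done, by Lemma \ref{neg}.

In all the remaining cases, $D_0^2\geq0$, the curve $D_0$ meets the rest of $D$ at one point $x$, and $\si D_0$ is either equal to $D_0$ or disjoint from it. We show that this is impossible.

If $\si D_0$ is disjoint from $D_0$, the index theorem shows that $D_0^2=0$ and that the two curves are numerically proportional. If $\si D_0=D_0$, a weighted blow-up at the real point $x$ makes $D_0^2=0$, if it is not so already, without changing $(K+D)\cdot D_0$. In both cases $K\cdot D_0<0$. By Riemann--Roch, a multiple of $D_0$ defines a fibration, and this fibration is preserved by $\si$.

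Its general fibre $C$ is a smooth rational curve with $(K+D)\cdot C<0$. So $D\cdot C=1$, and $C\cap Y$ is an affine line in $Y_{\rm reg}$. The fibre through a general point of $\Sigma$ is real, and its real points form a connected unbounded set. This contradicts Lemma \ref{bdd}. \fin

\begin{nth}\label{three}
We have $R=\C[x_1,x_2,x_3]/(\Phi)$, where each $x_i$ is real and is either even or odd, and $\{x_i,x_j\}=\epsilon_{ijk}\partial_k\Phi$. The polynomial $\Phi$ is real, and is even or odd under $\io$. For suitable positive weights, its leading part $\Phi_0$ defines a du Val singularity.
\end{nth}

\pf In Proposition \ref{plt}, $D$ is an ample smooth rational curve, and $K+D=-\ell D$ with $\ell>0$. Filter $R$ by the spaces $H^0(\ol Y,kD)$. For $k\geq0$ the divisor $(k-1)D-K$ is ample, so $H^1(\ol Y,(k-1)D)=0$ by Kawamata--Viehweg vanishing. It follows that
\[
\gr R=\bigoplus_{k\geq0}H^0(D,\lfloor k\Delta\rfloor),\qquad \Delta=D|_D .
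\]
The denominators $q_j$ of the $\mathbb Q$-divisor $\Delta$ are the orders of the cyclic quotient points $y_j\in D$. Adjunction gives
\[
K_D+\sum_j(1-1/q_j)\,y_j\sim-\ell\Delta .
\]
By Watanabe's criteria \cite{Wa}, this relation means that $\gr R$ is Gorenstein with $a$-invariant $-\ell$, and $-\ell<0$ means that its singularity is rational. So $\gr R$ is a polynomial ring in two variables or a weighted homogeneous du Val hypersurface.

Lift a minimal system of generators to real eigenvectors of $\io$. Two generators would give $Y(\R)=\R^2$, against Lemma \ref{bdd}. So there are three, with one relation $\Phi$. The units of $R\subset\C[X]$ are constants, so $\Om$ is a constant multiple of the residue form of $\Phi$. Rescaling $\Phi$ gives the brackets. \fin

\subsection{Parity and normal form}
\begin{nth}
Under (R) or (C), the three generators are odd.
\end{nth}

\pf Every odd element of $R$ lies in the ideal spanned by the odd generators. If there are at most two of these, they have a common zero on the sphere $N$, by the Borsuk--Ulam theorem. This settles (R).

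Under (C) the map $F$ is birational. Since $\io$ acts freely on $X$, the last assertion of Proposition \ref{Y} shows that $\io$ fixes no curve of $Y$ pointwise. If $x_1$ and $x_2$ were even, then $Y\cap\{x_3=0\}$ would be such a curve.

Suppose that $x_1,x_2$ are odd and $x_3$ is even. The bracket of two odd functions is odd, so $\partial_3\Phi=\{x_1,x_2\}$ is odd, and hence $\Phi$ is odd. Then $Y$ contains the fixed line $x_1=x_2=0$, which is again impossible. \fin

Now $\partial_3\Phi=\{x_1,x_2\}$ is odd and $x_3$ is odd, so $\Phi$ is even. In particular $\Phi_0$ has no cubic terms. A du Val equation whose quadratic part has rank one does have cubic terms. Hence the quadratic part of $\Phi_0$ has rank at least two.

Next, $\Phi$ cannot be of degree one in any real coordinate. Indeed, suppose $\Phi=\alpha(x_1,x_3)\,x_2+\beta(x_1,x_3)$, and fix $x_3$ at its value at a general point of $\Sigma$. The branch of the graph $x_2=-\beta/\alpha$ through this point is unbounded, against Lemma \ref{bdd}.

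Consequently every $x_i$ has weight at most $d/2$, where $d$ is the weight of $\Phi_0$. So the quadratic part of $\Phi_0$ involves only variables of weight $d/2$. After a real linear change of these variables,
\[
\Phi=q(x_1,x_2)+\alpha_1(x_3)\,x_1+\alpha_2(x_3)\,x_2+\beta(x_3),
\]
with $q$ a non-degenerate quadratic form and $\alpha_1,\alpha_2$ odd. Complete the square. The form $q$ is definite, since otherwise $\Phi$ would be linear in a new real coordinate. We reach $\Phi=\kappa\,(x_1^2+x_2^2-P)$, with $P$ an even polynomial in $x_3$. Then $S_1=x_1$, $S_2=x_2$ and $Z=x_3/2\kappa$ satisfy (\ref{alg}).

\medskip\noindent{\bf This concludes the proof of Theorem 1.}\fin

\section{The classification}
The moves do not change the field $\C(U,V,W)=\C(X)$. So if $N$ lies in (\ref{real}), Proposition \ref{poly} shows that $U,V,W\in R$, that $g$ is SI, and that (C) holds.

Conversely, assume (C). By Theorem 1, $R$ is generated by the triple
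\[(U_*,V_*,W_*)=(S_1+iS_2,\ S_1-iS_2,\ Z),\]
which satisfies (\ref{real}) on $N$. We must reach it from $(u,v,z)$. We shall shrink the ring $\C[X]$ to $R$ by moves.

Let $(U,V,W)$ be a triple such that
\[
A=\C[U,V,W]\supset R,\qquad Y_1={\rm Spec}\,A=\{UV=P(W)\},\qquad \deg P=2m.
\]
Then $\Om=i\,dW\wedge dU/U$. Shears and flips change neither $A$ nor $P$. A valuation is {\em at infinity} if it has no centre on $Y_1$. Each such valuation $L$ has a dual divisor $\ch L$, defined in Appendix A.

Let $\cL$ be the finite set of prime divisors of $Y$ which are at infinity. The other prime divisors of $Y$ are divisors of $Y_1$. So $R$ consists of the elements of $A$ which are regular along all $L\in\cL$. The set $\cL$ is $\io$-invariant, and it has three properties.
\begin{itemize}
\item[(i)] $a(L)=1$ for all $L\in\cL$.
\item[(ii)] No $L\in\cL$ is fixed pointwise by $\io$, because $\io=-{\rm Id}$ on $Y$.
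\item[(iii)] The divisors $\ch L$, $L\in\cL$, span a negative definite space. Indeed, they are orthogonal to the pull-back of an ample divisor supported on the boundary of $Y$.
\end{itemize}

\subsection{Straightening one valuation}
\begin{nth}\label{str}
Let $L$ be at infinity. Assume either that $L\in\cL$, or that $a(L)=0$, $\io L=L$ and $\ch L^2<0$. Then after finitely many shears and flips we have $\ord_LU\geq0$.
\end{nth}

\pf Suppose that $U$ and $V$ both have poles along $L$. Then $W$ has one too. The three pole orders are proportional to coprime positive integers $(w_U,w_V,w_W)$, with
\[w_U+w_V=2m\,w_W,\qquad \gcd(w_U,w_W)=1.\]
After a flip we may assume $w_U\leq w_V$, so that $w_V\geq m\,w_W$.

Complete $Y_1$ in the weighted projective space ${\mathbb P}(1,w_U,w_V,w_W)$. The boundary is an irreducible curve $D$, with
\[
a(D)=-w_W,\qquad \ch D^2=\frac{w_Uw_V}{2m}=w_W+\varepsilon,\qquad \varepsilon=\frac{(w_U-1)(w_V-1)-1}{2m}.
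\]
The function $\chi=W^{w_U}/U^{w_W}$ is a coordinate on $D$, and $\io^*\chi=(-1)^{w_U+w_W}\chi$. Since $\ch L^2<0$, we have $L\neq D$. So $L$ is centred at a point $\chi=\chi_0\neq0,\infty$ of $D$, which is a smooth point of the completion.

Put $b=\ord_LD$. The log discrepancy of $L$ over this point is $a(L)+(w_W+1)b$. Lemma \ref{loc} then gives
\beq\label{ineq}
\ch L^2=b^2\ch D^2-n_L,\qquad n_L\leq b\,(a(L)+w_Wb),\qquad \ch L^2\geq b^2\varepsilon-b\,a(L).
\eeq

We claim that $w_U=1$ and that $w_W$ is odd. If $a(L)=0$, then $\varepsilon<0$, so $w_U=1$. The centre is fixed by $\io$, so $w_W$ is odd. It remains to treat $L\in\cL$.

{\em Suppose that $w_U+w_W$ is odd.} Then $L$ and $\io L$ have different centres, and by (iii)
\[
0>(\ch L+\io\ch L)^2=2\ch L^2+2b^2\ch D^2\geq2b^2\,(2\ch D^2-w_W-1).
\]
Thus $w_Uw_V<m(w_W+1)\leq w_U+w_V$. This forces $w_U=1$, and then $m(w_W-1)<1$. But $w_W$ is even here, a contradiction. So $w_U$ and $w_W$ are both odd.

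{\em Suppose that $w_U\geq3$.} Then $w_V\geq\max(3,m)$, and hence $\varepsilon\geq1/2$. By (\ref{ineq}) we must have $b=1$. In that case $L$ is obtained by blowing up $n_L$ successive points of a smooth arc transverse to $D$, and $a(L)=1$ gives $n_L=w_W+1$.

If $\io L\neq L$, then $n_{L,\io L}\leq n_L-1$ by Lemma \ref{loc}. So $(\ch L+\io\ch L)^2\geq4\varepsilon-2\geq0$, against (iii).

If $\io L=L$, choose local coordinates with $D=\{x=0\}$ and $\io(x,y)=(-x,y)$. A coordinate on $L$ is $(y-\varphi(x))/x^{n_L}$, where $\varphi$ is a polynomial of degree less than $n_L$. The invariance of $L$ makes $\varphi$ even, and $n_L$ is even. So $\io$ fixes $L$ pointwise, against (ii). This proves the claim.

The shear $W\mapsto W-\chi_0U^{w_W}$ is therefore allowed, and it lowers the pole order of $W$ along $L$. After finitely many steps $U$ or $V$ is regular along $L$, and we flip if necessary. \fin

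\subsection{Comparing two valuations}
Blow up the ideal $(U,P(W))$ in ${\mathbb P}^1_U\times{\mathbb P}^1_W$. This gives a completion of $Y_1$. Its boundary consists of the fibre $f=\{U=\infty\}$, the section $D_\infty=\{W=\infty\}$, and the strict transform $D_0$ of $\{U=0\}$. The surface is smooth along these curves, and
\beq\label{model}
\dv\Om=-2D_\infty-D_0-f,\qquad D_0^2=-2m,\qquad \ch D_\infty=f,\qquad \ch D_0=\frac{f-D_0}{2m}.
\eeq

Let $(U',V',W')$ be another triple generating $A$, with its own divisors $f'$ and $D_0'$ and its own integer $m'$. On a common model, $f$ meets the boundary only along $D_\infty$, and $D_\infty\neq D_0'$ because their values of $a$ differ. Hence
\beq\label{ff}
f\cdot f'=2m'\;f\cdot\ch D_0'=2m'\max(0,-\ord_{D_0'}U).
\eeq
The number $f\cdot f'$ is the degree of $U'$ on a general fibre of $U$. It vanishes only if $\C[U]=\C[U']$.

\begin{nth}\label{std}
If $\cL$ is not empty, then after finitely many shears and flips there is an $L\in\cL$ along which both $U$ and $W$ are regular.
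\end{nth}

\pf Suppose not. By Proposition \ref{str}, each $L\in\cL$ has coordinates $(U,V,W)$ in which $\ord_LU\geq0$. By our assumption, $k=-\ord_LW\geq1$ in these coordinates. So $L$ is centred at a point of $D_\infty\setminus f$.

Put $\rho=\ord_LD_0\geq0$. The log discrepancy of $L$ over this point is $1+2k+\rho$. By Lemma \ref{loc} and (\ref{model}),
\[
\ch L=\kappa f-B,\qquad \kappa=k+\frac{\rho}{2m},
\]
where $B$ is supported on boundary curves along which $U$ is regular. Moreover
\beq\label{sq}
-\ch L^2\leq\frac{\rho^2}{2m}+k(k+\rho+1)\leq2m\kappa^2 .
\eeq

Let $L'\in\cL$, and write $\ch L'=\kappa'f'-B'$ in its own coordinates. Suppose that $U$ has a pole along $L'$. Then $\C[U]\neq\C[U']$, so $U'$ has a pole along $D_\infty$, and therefore $f\cdot B'=0$. Also $B\cdot\ch L'=0$, because $L'$ does not occur in $B$. Here $m'=m$, so (\ref{ff}) gives
\[
\ch L\cdot\ch L'=\kappa\,f\cdot\ch L'=\kappa\kappa'\,f\cdot f'\geq2m\,\kappa\kappa'.
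\]
Together with (\ref{sq}) this yields $(\ch L\cdot\ch L')^2\geq\ch L^2\,\ch L'^2$, against (iii). So $U$ is regular along every member of $\cL$, that is, $U\in R$.

The derivation $\{\,\cdot\,,U\}=-iU\partial_W$ is now a locally nilpotent derivation of $R$, with kernel $\C[U]$. We use Daigle's transitivity theorem \cite{Da}; see also \cite{ML}. It states that the automorphisms of $\C[U_*,V_*,W_*]/(U_*V_*-P_*(W_*))$ act transitively on the kernels of its non-zero locally nilpotent derivations.

Automorphisms multiply $\Om$ by constants. So $R$ contains an element $w$, the image of $W_*$, such that $\{w,U\}$ is a polynomial in $U$ of degree one. Then $w$ has degree one in $W$. In an element of $A$, the coefficients of the negative powers of $U$ are divisible by $P(W)$, which has degree at least two. It follows that $w=cW+h(U)$, with $c\neq0$ and $h$ a polynomial. Such a function has a pole along $L$, which contradicts $w\in R$. \fin

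\subsection{The induction}
\begin{nth}
In the situation of Proposition \ref{std}, there is $z_0\in\C$ such that
\[R\subset A'=\C[U,\ (W^2-z_0^2)V,\ W].\]
\end{nth}

\pf Since $L$ is at infinity, $V$ has a pole along $L$, so $U$ vanishes along it. We have $L\neq D_0$, because $a(D_0)=0$. So $L$ is centred at a point $(0,z_0)$ of the plane with coordinates $(U,W)$.

Its log discrepancy over this plane is $1+\ord_LU$. A log discrepancy is always at least $\ord_LU+\ord_L(W-z_0)$, with equality only for monomial valuations. Hence $L$ is monomial in $(U,W-z_0)$, with weights $(\rho,1)$. Let $\nu\geq0$ be the order of $P$ at $z_0$. Then $\ord_LV=\nu-\rho<0$.

Write an element of $R$ as $\sum_{j\geq0}g_j(W)U^j+\sum_{j>0}h_j(W)V^j$. Distinct terms carry distinct powers of $U$, so each term is regular along $L$, and likewise along $\io L$. Thus $h_j$ vanishes at $\pm z_0$ to order at least $j(\rho-\nu)$. This proves the claim if $z_0\neq0$.

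If $z_0=0$, then $\nu$ is even. So is $\rho$, since otherwise the coordinate $U/W^\rho$ of $L$ would be $\io$-invariant, against (ii). So $\rho-\nu\geq2$, and the claim holds again. \fin

The ring $A'$ is obtained by a multiplication. Consider the valuations with $a=1$ which are centred on $Y$ but not on $Y_1$. Each is a member of $\cL$ or an exceptional curve of the minimal resolution of $Y$, so there are finitely many. Their number drops when $A$ is replaced by $A'$, because the monomial valuation of weights $(\nu+1,1)$ at $(0,z_0)$ acquires a centre. Starting from $A=\C[X]$, we therefore reach $A=R$ after finitely many moves.

It remains to pass from the last triple $(U,V,W)$ to $(U_*,V_*,W_*)$. The divisor $D_0$ attached to the starred triple is $\io$-invariant, with $a=0$ and $\ch D_0^2<0$. By Proposition \ref{str} we may assume that $U$ is regular along it. Then (\ref{ff}) gives $\C[U]=\C[U_*]$, and by parity $U_*=\alpha U$ for a constant $\alpha$.

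Next, $\{W_*-W,U\}=0$. So $W_*-W$ is an odd polynomial in $U$, and shears remove it. Finally, $V$ and $V_*$ both generate the $\C[W]$-module $A\cap U^{-1}\C[W]$, so they are proportional. The constant factors are absorbed by multiplications and flips.

\medskip\noindent{\bf This concludes the proof of Theorem 2.}\fin

\section{Examples}
For $P$ as in Theorem 3(a), let $Y_P=\{UV=P(W)\}$, and let $\Sigma_P\subset Y_P$ be the sphere $\{V=\ol U,\ -1\leq W\leq1\}$. A triple defines a map $X\to Y_P$ which commutes with $\io$ and preserves $\Om$. The form $\Om$ is real on $\Sigma_P$. So (LM2) applies to any $\io$-invariant sphere which is $C^1$-close to $N_0$ and is mapped onto $\Sigma_P$.

\subsection{Every polynomial occurs}
For the triple $(u,P_1(z)v,z)$, the preimage of $\Sigma_P$ is $N_1=T_{h_1}(N_0)$, where
\[
T_h(u,v,z)=(e^{h(z)}u,\ e^{-h(z)}v,\ z),\qquad h_1=\tfrac12\log P_1 .
\]
This sphere may be far from $N_0$. We bring it closer by the method of Anders\'en and Lempert \cite{AL}.

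Choose a real even polynomial $h$ which is $C^1$-close to $h_1$ on $[-1,1]$. The map $T_{-h}$ is the time-one flow of an odd polynomial hamiltonian. By the decomposition into spherical harmonics, this hamiltonian is a linear combination of odd powers of isotropic linear forms. The flow of each such power is a polynomial automorphism which commutes with $\io$ and preserves $\Om$. By the Lie--Trotter formula, compositions of these flows converge to $T_{-h}$ on compact sets.

So there is a polynomial automorphism $\varphi$, commuting with $\io$ and preserving $\Om$, such that $N=\varphi(N_1)$ is $C^1$-close to $N_0$. It is the twistor surface of a Zoll metric. The triple $(U,V,W)=(u,P_1v,z)\circ\varphi^{-1}$ lies in $R$, generates $\C(X)$, and embeds $N$. Hence (R) and (C) hold.

The map $X\to Y_P$ is an isomorphism over $\{U\neq0\}$. So every element of $R$ is regular on $\{U\neq0\}\subset Y_P$. Applying $\si$, it is also regular on $\{V\neq0\}$. These two sets cover the normal surface $Y_P$ up to finitely many points, so $R=\C[Y_P]$. The circle action generated by $W$ has period $2\pi$, and $\Sigma_P$ has area $4\pi$. This is also the area of the space of geodesics when their length is $2\pi$, so for this scale the two brackets agree up to sign. This proves Theorem 3(a).

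\subsection{Integrals which do not separate the complex geodesics}
Fix an odd $r\geq3$ and non-zero real numbers $\mu$ and $\delta$. Put
\[
\xi=\delta u^r,\qquad s=\frac z{1-2r},\qquad B=(1+s\xi)^2-\frac{\xi^2}\mu,
\]
and define
\beq\label{exo}
W=\frac{1+s\xi-B^r}{\xi},\qquad U=\frac{u\,(1-\mu W^2)}{B},\qquad V=\frac{B\,(1-W^2)}{u}.
\eeq

These are odd polynomials on $X$. Indeed, $W$ is a polynomial in $\xi$ and $z$, equal to $z$ at $\xi=0$. Hence $1-W^2\equiv uv\pmod\xi$, and $u$ divides $1-W^2$. Also $\xi^2(1-\mu W^2)\equiv-\mu B\equiv0\pmod B$, and $B$ is prime to $\xi$. Clearly $UV=P(W)$, with $P=(1-W^2)(1-\mu W^2)$.

Introduce three elements of $\C(Y_P)$:
\[
y=\frac V{1-W^2}=\frac Bu,\qquad \hat W=W+\frac{y^r}\delta=\frac1\xi+s,\qquad t=\frac{1-\mu\hat W^2}{y}=-\frac{\mu}{\delta^2\,u^{2r-1}}.
\]
Then
\[
\frac{dW\wedge dU}U=-\frac{dW\wedge dy}y=-\frac{d\hat W\wedge dy}y=\frac{d\hat W\wedge dt}t=(1-2r)\,\frac{ds\wedge du}u=\frac{dz\wedge du}u,
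\]
so (\ref{exo}) is a triple. Moreover $\C(Y_P)=\C(\hat W,t)$ and $\C(X)=\C(\hat W,u)$. This is a cyclic extension of degree $2r-1$.

As $\delta\to0$, the triple tends to $((1-\mu z^2)u,\,v,\,z)$. Take first $\mu$ and then $\delta$ small. The preimage of $\Sigma_P$ then has a component $N$ which is $C^1$-close to $N_0$ and is mapped diffeomorphically onto $\Sigma_P$. The corresponding metric is SI, and its integrals separate the oriented geodesics.

It remains to show that $\K=\C(Y_P)$. On $Y_P$, the function $t$ has poles of order $2r-1$ along the two lines $\{U=0,\ W=\pm1\}$. The complement of these lines is the quadric $ty=1-\mu\hat W^2$, on which $t$ has simple zeros along two curves $\Gamma_\pm$. So any intermediate field other than $\C(Y_P)$ is ramified over $Y_P$ exactly along $\Gamma_+\cup\Gamma_-$.

If $\K$ were such a field, this union would be invariant under $\si$, which acts on $\K$. But $\Gamma_\pm$ is parametrized by $y\in\C$, with
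\[
W=\pm\mu^{-1/2}-\frac{y^r}\delta,\qquad U=\frac{1-\mu W^2}y,\qquad V=y\,(1-W^2).
\]
On both curves $U$ has degree $2r-1$ and $V$ has degree $2r+1$, whereas $\si$ exchanges $U$ and $V$. Hence $\K=\C(Y_P)$, and $F$ has degree $2r-1$.

\medskip\noindent{\bf This concludes the proof of Theorem 3.}\fin

\section{Conclusion}
We end with some remarks, and with the points which are not settled.
\begin{itemize}
\item Under (R) or (C), every SI metric on $\Sp$ has a hidden circle symmetry, generated on the space of geodesics by the integral $Z$. The rotations in the models of \cite{Va} are the case where $Z$ has degree one.
\item Theorem 2 describes the twistor surfaces by explicit equations. It does not decide, in terms of the parameters of the moves, when a component of (\ref{real}) is a twistor surface. Docility is sufficient. An explicit necessary and sufficient condition would play the role of the inequality $|A-1|<1$ for metrics of revolution.
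\item Under (R) alone, the integrals still form a triple, so the metrics come from polynomial solutions of (\ref{triple}). We have not classified these solutions. Theorem 3(b) shows that they include non-injective \'etale maps, so the question is of the same nature as the Jacobian problem.
\item If (R) and (C) both fail, Proposition \ref{three} still holds, but we do not know whether the types $D$ and $E$ occur.
\end{itemize}

\appendix
\section{Dual divisors}
Let $Y_1$ be as in Section 5, and let $\ol Y_1$ be a $\mathbb Q$-factorial completion with boundary $\sum D_i$. The surface is rational and $A$ has only constant units, so the $D_i$ are numerically independent. They support a divisor of positive square, so their intersection form is non-degenerate.

We define $\ch D_i$ as the $\mathbb Q$-divisor supported on the boundary such that $\ch D_i\cdot D_j=\delta_{ij}$. This definition commutes with pull-back to higher completions. So $\ch L$ makes sense for every divisorial valuation $L$ at infinity, and $B\cdot\ch L$ is the coefficient of $L$ in any boundary divisor $B$.

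\begin{nlem}\label{loc}
Let $L$ be centred at a smooth point $x$ of the boundary of $\ol Y_1$, with log discrepancy $a_0(L)$ over $\ol Y_1$. Let $\pi$ be a sequence of blow-ups on which $L$ appears. Then
\[
\ch L=\pi^*\Big(\sum_i(\ord_LD_i)\,\ch D_i\Big)-\Gamma_L,
\]
where $\Gamma_L$ is exceptional over $x$. Put $n_{L,L'}=-\Gamma_L\cdot\Gamma_{L'}$ and $n_L=n_{L,L}$.
\begin{enumerate}
\item These numbers are integers, and $n_{L,L'}=0$ if the centres differ.
\item If $L\neq L'$, then $2n_{L,L'}<n_L+n_{L'}$.
\item If $C$ is a smooth curve through $x$ and $b=\ord_LC$, then $n_L\leq b\,(a_0(L)-b)$.
\end{enumerate}
\end{nlem}

\pf Let $\tilde\gamma$ be a smooth arc transverse to $L$ at a general point, and let $\gamma=\pi(\tilde\gamma)$. Define $\Gamma_L$ by $\pi^*\gamma=\tilde\gamma+\Gamma_L$. For an exceptional curve $E'$, the number $-\Gamma_L\cdot E'$ is $1$ if $E'=L$ and $0$ otherwise. The intersection of $\Gamma_L$ with the strict transform of $D_i$ is $\gamma\cdot D_i=\ord_LD_i$. This gives the formula for $\ch L$, and shows that $n_{L,L'}=\ord_{L'}\gamma$. The first assertion follows.

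The second assertion holds because the exceptional curves span a negative definite lattice.

For the third, note that $\gamma\cdot C=b$. By inversion of adjunction \cite{KM}, the divisor $C+\gamma/b$ is log canonical near $x$. Therefore $b+n_L/b\leq a_0(L)$. \fin

\end{document}
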